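# Quasi-Jacobi forms of every genus and index: modular vector fields over ℤ and modulo p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Movasati and Villaflor Loyola constructed modular vector fields over $\mathbb Q$ for quasi-Jacobi forms of index zero. We construct them over $\mathbb Z$, for every genus, index and number of elliptic variables, on a moduli space that is quasi-affine over $\mathbb Z[1/2]$. We identify its ring of functions and show that every complex leaf is Zariski dense. We compute the $p$-th powers of the vector fields for every prime. We deduce the Ekedahl–Shepherd-Barron–Taylor conjecture for all foliations of this space defined by constant Gauss–Manin matrices over a number field.

## 1. Introduction

### Previous results

The paper [CMV] studies the moduli space of principally polarized abelian varieties $A$ of dimension $g$ with a point $P\ne O$ and a frame of $H^1_{\rm dR}(A,\{O,P\})$. Its main theorems say that this space is quasi-projective over $\mathbb Q$ and carries unique commuting vector fields over $\mathbb Q$ with prescribed constant Gauss–Manin matrices. Coordinates, equations and solutions are found for $g=1$. The strongest related results I know are these.

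* Without a marked point, Fonseca [F] constructs the moduli stack $\mathcal B_g$ and its vector fields over $\mathbb Z$. He proves that $\mathcal B_g[1/2]$ is a quasi-affine scheme and that all complex leaves are Zariski dense.
* Cao [C] treats all integral indices and obtains the whole Jacobi Lie algebra, for $g=1$, one marked point, and over $\mathbb C$.
* For $g=1$, no marked point and $p\ge5$, Movasati [M] finds algebraic leaves modulo $p$. In the same case Bianchini [Bi] computes the $p$-th power of the vector field and verifies the Ekedahl–Shepherd-Barron–Taylor conjecture for it. He suggests that Katz's work on $p$-curvature might allow generalizations.
* Bertrand and Zudilin [BZ] show that Siegel modular forms generate a differential field of transcendence degree $2g^2+g$.

### Notation

Fix $g,n\ge1$ and put $N=g+n$. The Jacobi group $J\subset \mathrm{Sp}_{2N}$ is the subgroup fixing the last $n$ basis vectors. Its Lie algebra $\mathfrak j$ consists of the matrices
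$$x=\begin{pmatrix}-d^t&s\\ \xi&d\end{pmatrix},\qquad s,\xi\in\mathrm{Sym}_N,$$
where the last $n$ columns of $s$ and $d$ vanish. Put $\bar x=\xi$, and regard the symmetric matrices $\mathrm{Sym}_N$ as the abelian subalgebra $d=s=0$. Let $Q\subset J$ be the block upper triangular subgroup, so that $\mathfrak j=\operatorname{Lie}Q\oplus\mathrm{Sym}_N$.

Write symmetric matrices as $Z=\begin{pmatrix}\tau&z\\ z^t&w\end{pmatrix}$ with $\tau$ of size $g$. Put $\mathbb D=\{Z\in\mathrm{Sym}_N(\mathbb C):\operatorname{Im}\tau>0\}$ and $e(x)=e^{2\pi ix}$.

In §2 we define the stack $T=T_{g,n}$ of framed abelian varieties with $n$ marked points. The space of [CMV] is $T^\circ_{g,1}\otimes\mathbb Q$, where $\circ$ denotes the open part $P\neq O$. We also define a torsor $\widehat T\to T$ under $\mathbb S=\mathbb G_m^{n(n+1)/2}$, which records the index, and a Gauss–Manin matrix $\Theta$ of size $2N$ on $\widehat T$. In §3 we define a holomorphic map $\mathsf t:\mathbb D\to\widehat T(\mathbb C)$.

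### New results

**Theorem A.**

1. $T$ and $\widehat T$ are smooth Deligne–Mumford stacks over $\mathbb Z$. Over $\mathbb Z[1/2]$, $T$ is a quasi-projective scheme and $\widehat T$ is a quasi-affine scheme.
2. $\Theta$ is an isomorphism from the tangent bundle of $\widehat T/\mathbb Z$ onto $\mathfrak j\otimes\mathcal O$. The vector fields defined by $\Theta(v_x)=x$ satisfy $[v_x,v_y]=v_{[x,y]}$.
3. The $v_x$ descend to $T$, where they are again determined by their Gauss–Manin matrices. In particular, the vector fields of [CMV] are defined over $\mathbb Z$.

The *modular foliation* is spanned by the $v_\xi$ with $\xi\in\mathrm{Sym}_N$.

**Theorem B.** Work over $\mathbb C$.

1. Every leaf of the modular foliation is Zariski dense in $\widehat T$.
2. For $g\ge2$, $\mathsf t^*$ is an isomorphism from $\mathcal O(\widehat T)$ onto the ring of quasi-Jacobi forms of all indices (defined in §5). It takes $v_\xi$ to $(2\pi i)^{-1}\partial_\xi$.
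3. $\mathcal O(T)=\mathcal O(\mathcal B_g)$. For $g\ge2$ also $\mathcal O(T^\circ_{g,1})=\mathcal O(\mathcal B_g)$.
4. For $g\geq 2$, Riemann's function $\vartheta(\tau,z)$ and all its partial derivatives generate a field of transcendence degree $2g^2+3g+1$ over $\mathbb C$. Every element of $\mathsf t^*\mathcal O(\widehat T_{g,1})$ is algebraic over the differential field generated by $\vartheta^8e(4w)$.

By (3), for $g\ge2$ the space of [CMV] is not quasi-affine, and none of its regular functions depends on $z$. This is why we pass to $\widehat T$.

**Theorem C.** Let $g=n=1$. Then, over $\mathbb Z$,
$$T^\circ=\operatorname{Spec}\mathbb Z[a_1,a_2,a_3,a_4,r,\Delta^{-1}],\qquad \widehat T^\circ=T^\circ\times\operatorname{Spec}\mathbb Z[\phi^{\pm1}].$$
The universal curve is $y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x$, with discriminant $\Delta$ and $P=(0,0)$. The vector fields $D$ and $\delta$ corresponding to $(2\pi i)^{-1}\partial_z$ and $(2\pi i)^{-1}\partial_\tau$ are:

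| | $D$ | $\delta$ |
|---|---|---|
| $a_1$ | $2r$ | $a_3-a_1r$ |
| $a_2$ | $3a_3-a_1r$ | $4a_4-2a_2r$ |
| $a_3$ | $a_1a_3+2a_4$ | $2a_2a_3-a_1a_4-3a_3r$ |
| $a_4$ | $2a_2a_3-a_1a_4-a_3r$ | $a_3^2+2a_2a_4+a_1^2a_4-a_1a_2a_3-4a_4r$ |
| $r$ | $a_3$ | $a_4-r^2$ |
| $\phi$ | $-a_1\phi$ | $(2r-a_2)\phi$ |

In characteristic $p$, Frobenius gives two $N\times N$ matrices $b,h$ of regular functions on $\widehat T$ (§7). The matrix $h$ extends the Hasse–Witt matrix. Put
$$\Phi=\begin{pmatrix}b\\h\end{pmatrix},\qquad\Phi^*=(h^t,\,-b^t).$$
A superscript $(p)$ on a matrix raises its entries to the $p$-th power.

**Theorem D.** Let $p$ be any prime and work over $k=\overline{\mathbb F}_p$.

1. For every $x\in\mathfrak j_k$,
$$\Theta(v_x^p)=x^p+\Phi\,\bar x^{(p)}\,\Phi^*,\qquad v_x\Phi=-x\Phi .$$
2. The locus where all $v_\xi^p$ lie in the modular foliation is $\Sigma=\{b=0\}$. It is smooth of codimension $g(g+1)/2$.
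3. The level sets of $h$ on $\Sigma$ are algebraic leaves. Each is a finite étale torsor under $\mathrm{GL}_g(\mathbb F_p)\ltimes\mathbb F_p^{gn}$ over the ordinary locus of $[\widehat T/Q]$.

The Ekedahl–Shepherd-Barron–Taylor conjecture predicts that a foliation closed under $p$-th powers modulo almost all primes has algebraic leaves. See [Bo, LL] for the conjecture and other known cases.

**Theorem E.** Let $K\subset\mathbb C$ be a number field and $\mathfrak h\subset\mathfrak j_K$ any Lie subalgebra. Suppose the foliation spanned by the $v_x$, $x\in\mathfrak h$, is closed under $p$-th powers modulo almost all primes. Then all its leaves are algebraic.

More precisely, either $\mathfrak h=\mathfrak j_K$, or the following holds after recombining the marked points by $\mathrm{GL}_n(\mathbb Z)$. For some $0\le n'\le n$, the leaves are the components of the inverse images under $\widehat T_{g,n}\to\widehat T_{g,n'}$ of the orbits of a connected algebraic subgroup of $(Q\times\mathbb S)_{g,n'}$.

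The construction uses Deligne's 1-motives [D]. The stack $X$ below is a boundary chart of Faltings and Chai [FC], whose theory includes a Kodaira–Spencer isomorphism; we prove the version we need from the case of abelian varieties. The proof of B(1) adapts Fonseca's group-theoretic approach, and Lemma 4 adapts Katz's formula [K].

## 2. The moduli stacks and the connection

Let $\mathcal A^n$ be the stack of principally polarized abelian schemes $A/S$ of dimension $g$ with sections $P_1,\dots,P_n$, which may meet. Put $P_0=O$. Let $\mathcal P$ be the Poincaré bundle on $A\times A$, normalized to be ample on the diagonal. Then $\mathcal P^\times=\operatorname{Spec}\bigoplus_{m\in\mathbb Z}\mathcal P^m$ is a symmetric biextension.

Let $X\to\mathcal A^n$ be the $\mathbb S$-torsor of families
$$t_{ab}=t_{ba}\in\mathcal P^\times(P_a,P_b),\qquad 1\le a,b\le n.$$
Over $X$, let $G$ be the fibre product over $A$ of the torsors $\mathcal P^\times(\cdot,P_b)$. It is an extension of $A$ by $\mathbb G_m^n$, with sections $\tilde P_0=0$ and $\tilde P_a=(t_{ab})_b$. Below, "invariant" means $\mathbb G_m^n$-invariant.

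**Cohomology.** Take $S$ affine and an affine cover $(U_i)$ of $A$. A cocycle $(\sigma_i,f_{ij},c_{a,i})$ consists of:

* closed invariant relative 1-forms $\sigma_i$ on $G|_{U_i}$;
* a Čech cocycle $f_{ij}$ of $\mathcal O_A$ with $\sigma_j-\sigma_i=df_{ij}$;
* functions $c_{a,i}$ on $P_a^{-1}U_i$, for $0\le a\le n$, with $c_{a,j}-c_{a,i}=f_{ij}(P_a)$.

Let $H$ be the module of cocycles modulo the coboundaries $(dh_i,h_j-h_i,h_i(P_a))$, where $h_i\in\mathcal O(U_i)$. The classes whose forms come from $A$ make up the relative cohomology $W=H^1_{\rm dR}(A;P_0,\dots,P_n)$.

The global invariant relative 1-forms on $G$ are translation invariant and form the module $F=(\operatorname{Lie}G)^\vee$. Forgetting the $\sigma_i$ gives an exact sequence
$$0\to F\to H\to H'\to0 .$$
It is exact on the right because $H^1_{\rm dR}(A)\to H^1(\mathcal O_A)$ is onto. The module $H'$ classifies $\mathbb G_a$-torsors on $A$ with trivializations $s_a$ at the $P_a$. Our convention is that local sections $u_i$ give $f_{ij}=u_j-u_i$ and $c_{a,i}=u_i(P_a)-s_a$.

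By symmetry, a point of $G$ above $y$ trivializes $\mathcal P^\times(\cdot,y)$ at $P_1,\dots,P_n$. This torsor is already rigidified at $P_0$. So $G$ classifies algebraically trivial $\mathbb G_m$-torsors on $A$ trivialized at all the $P_a$. Taking Lie algebras gives
$$H/F=\operatorname{Lie}G=F^\vee. \tag{1}$$
Thus $H$ is locally free of rank $2N$ and commutes with base change. The standard basis of $\operatorname{Lie}\mathbb G_m^n$ lifts to the classes
$$\eta_{g+b}=(0,0,c_{a,i}=-\delta_{ab}),\qquad 1\le b\le n.$$

**Frames.** A frame is a choice of $\eta_1,\dots,\eta_g\in W$ whose images in $H^1_{\rm dR}(A)$ are a basis of a Lagrangian complement to $H^0(\Omega^1_A)$. Let $T\to\mathcal A^n$ be the stack of frames, and put $\widehat T=T\times_{\mathcal A^n}X$.

Given a frame, let $\omega_1,\dots,\omega_N$ be the basis of $F$ dual to $\eta_1,\dots,\eta_N$ under (1). We obtain a basis
$$\varepsilon=(\omega_1,\dots,\omega_N,\eta_1,\dots,\eta_N)$$
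of $H$. The forms $\omega_1,\dots,\omega_g$ come from $A$, and together with $\eta_1,\dots,\eta_N$ they span $W$.

On $A$, the duality (1) is the polarization pairing, with a fixed choice of sign. So $(\omega_i,\eta_i)_{i\le g}$ gives a symplectic-Hodge basis in the sense of [F]. The allowed changes of frame are
$$(\eta_i)_{i\le g}\longmapsto(\eta_i)_{i\le g}\,d_0+(\omega_i)_{i\le g}\,d_0^{-t}s_0+(\eta_{g+a})_a\,c,$$
with $d_0\in\mathrm{GL}_g$, $s_0\in\mathrm{Sym}_g$ and $c$ arbitrary. These are exactly the changes $\varepsilon\mapsto\varepsilon q$ with $q\in Q$. Hence $T\to\mathcal A^n$ and $\widehat T\to X$ are $Q$-torsors. For $n=0$ the construction gives $\mathcal B_g$.

**The connection.** Lift a vector field $v$ on $S$ to invariant vector fields $v_i$ on $G|_{U_i}$. The Gauss–Manin connection is
$$\nabla_v(\sigma_i,f_{ij},c_{a,i})=\Big(L_{v_i}\sigma_i,\ \ v_if_{ij}+\sigma_j(v_j-v_i),\ \ v(c_{a,i})-\sigma_i(\tilde P_{a*}v-v_i)\Big). \tag{2}$$
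Cartan's formula shows that the right side is a cocycle. The coboundary of $(h_i)$ goes to that of $(v_ih_i)$. Changing the $v_i$ by relative fields $w_i$ adds the coboundary of $(\sigma_i(w_i))$. So (2) defines a connection in every characteristic. It preserves $W$ and induces the usual connections on $W$ and $H^1_{\rm dR}(A)$. Define $\Theta$ by $\nabla\varepsilon=\varepsilon\Theta$.

## 3. Periods

Over $\mathbb C$, a cocycle has local primitives $u_i$ with $du_i=\sigma_i$ and $u_j-u_i=f_{ij}$. Continue them along a path between marked points. The period of the cocycle is the difference of the values of $u_i-c_{a,i}$ at the two ends.

The functions $v_iu_i$ are primitives for (2), and
$$v\big(u_i(\tilde P_a)\big)=(v_iu_i)(\tilde P_a)+\sigma_i(\tilde P_{a*}v-v_i).$$
Therefore $\nabla$ differentiates periods.

For $A=\mathbb C^g/(\mathbb Z^g+\tau\mathbb Z^g)$, the torsor $\mathcal P^\times$ is the quotient of $\mathbb C^g\times\mathbb C^g\times\mathbb C^*$ by
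$$(x,y,s)\sim(x+\mu+\tau\nu,\ y,\ s\,e(\nu^ty)),\qquad \mu,\nu\in\mathbb Z^g,$$
and the symmetric relation in $y$. Given $Z\in\mathbb D$, take the columns $z_a$ of $z$ as marked points, and put $t_{ab}=(z_a,z_b,e(w_{ab}))$. This is an étale surjection $\mathbb D\to X^{\rm an}$.

The corresponding group $G_Z$ is $\mathbb C^N$ modulo $\mathbb Z^N$ and the first $g$ columns of $Z$. The $\tilde P_a$ are the remaining columns. Let $\alpha_l$ and $\beta_l$ be the segments from $0$ to the $l$-th columns of $I$ and of $Z$. Put $\omega_l=2\pi i\,dx_l$.

Take $Y=(Y',Y'')\in\operatorname{Lie}G_Z=\mathbb C^g\oplus\mathbb C^n$, in the coordinates $\omega_l$. Under (1) it corresponds to the torsor
$$(x,u)\sim(x+\mu+\tau\nu,\ u+\nu^tY'),$$
trivialized by $u=0$ at $0$ and by $u=Y''_a$ at $z_a$. The connection $du$ lifts it to a class in $W$ with $\alpha$-periods $0$ and $\beta$-periods $Y$. Let $\eta_l$ be these classes for the standard basis vectors $Y$. For $l>g$ they are the classes defined in §2. The first $g$ vanish on the Lagrangian spanned by $\alpha_1,\dots,\alpha_g$, and so form a frame. This defines $\mathsf t(Z)$.

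Form period matrices with rows $\alpha_l/2\pi i$ followed by $\beta_l$. The period matrix of $\mathsf t(Z)q$ is
$$\Pi=u(Z)q,\qquad u(Z)=\begin{pmatrix}I&0\\2\pi iZ&I\end{pmatrix}.$$
Put $\Omega=u(\mathbb D)Q(\mathbb C)$, a connected open subset of $J(\mathbb C)$. Let $\Gamma$ be the conjugate of $J(\mathbb Z)$ by $\operatorname{diag}(I,2\pi iI)$. For $\gamma\in\Gamma$ write
$$\gamma\,u(Z)=u(\gamma Z)\,\rho(\gamma,Z),\qquad \rho(\gamma,Z)\in Q(\mathbb C).$$
Then $\gamma Z$ is the usual fractional linear action. The upper left block $\rho_{11}$ is the usual automorphy factor "$CZ+D$".

The linear map $\rho_{11}^{-t}$ induces an isomorphism $G_Z\to G_{\gamma Z}$. It respects the torus, the polarization and the marked points, and it changes the paths by $\gamma$. Conversely, two period matrices of the same framed object differ by an element of $J(\mathbb C)$ given by an integral change of paths, hence by an element of $\Gamma$. Therefore
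$$\widehat T(\mathbb C)=\Gamma\backslash\Omega,\qquad \Theta=\Pi^{-1}d\Pi . \tag{3}$$
The torus $\mathbb S$ acts by translating $w$, that is, by central elements of $J$.

## 4. Proof of Theorem A

(1) The stack $\mathcal A^n$ is smooth and Deligne–Mumford over $\mathbb Z$. The stacks $T$ and $\widehat T$ are torsors over it under smooth affine groups.

By [F], $B=\mathcal B_g[1/2]$ is a quasi-affine scheme. The line bundle $L=\bigotimes_a\mathcal P(P_a,P_a)$ on $\mathcal A^n_B$ is ample relative to $B$, hence ample. So $\mathcal A^n_B$ is quasi-projective and $\operatorname{Spec}\bigoplus_{m\in\mathbb Z}L^m$ is quasi-affine. Now $T[1/2]$ is affine and of finite type over the first scheme, and $\widehat T[1/2]$ is affine over the second.

(2) Since $\widehat T$ is smooth over $\mathbb Z$, identities between sections of vector bundles can be checked over $\mathbb C$. By (3), $\Theta$ takes values in $\mathfrak j$. On vectors tangent to the $Q$-orbits it is the identity of $\operatorname{Lie}Q$. It remains to show that the induced map $\kappa$, from the pullback of the tangent bundle of $X$ to $\mathrm{Sym}_N\otimes\mathcal O$, is an isomorphism. It is given by
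$$\nabla_v\omega_l\equiv\sum_m\eta_m\kappa(v)_{ml}\pmod F.$$
Filter the tangent bundle using $X\to\mathcal A^n\to\mathcal A_g$, where $\mathcal A_g$ is the Siegel moduli stack.

* The $\tau$-block of $\kappa(v)$ is the Kodaira–Spencer map of $A$. It identifies the tangent bundle of $\mathcal A_g/\mathbb Z$ with $\mathrm{Sym}_g$ [FC, F].
* Suppose $A$ is constant along $v$. Using the constant lift of $v$ to $A$, formula (2) gives $\kappa(v)_{g+a,l}=\omega_l(P_{a*}v)$ for $l\le g$. So the $z$-block is an isomorphism on the relative tangent bundle of $\mathcal A^n/\mathcal A_g$.
* Suppose the $P_a$ are constant too. Then $G$ is constant, and (2) gives $\kappa(v)_{g+a,g+b}=d\log t_{ab}(v)$. So the $w$-block is an isomorphism on the relative tangent bundle of $X/\mathcal A^n$.

Thus $\kappa$ is block triangular with invertible diagonal blocks over $\mathbb Z$. The bracket relation holds because, by (3), the $v_x$ are the left-invariant vector fields on $\Omega$.

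(3) By §3, $\Theta$ is $\mathbb S$-invariant and identifies $\operatorname{Lie}\mathbb S$ with the $w$-block $\mathrm{Sym}_n$. This block is the kernel of the action of $\mathfrak j$ on $W$. Hence the connection matrix of $W$ identifies the tangent bundle of $T$ with $(\mathfrak j/\mathrm{Sym}_n)\otimes\mathcal O$.

For $n=1$, use the basis $(-\eta_{g+1},\omega_1,\dots,\omega_g,-\eta_1,\dots,-\eta_g)$ of $W$. The elementary $\tau$- and $z$-matrices then act by the matrices $C_{ij}$ and $C_k$ of [CMV]. ∎

## 5. Proof of Theorem B

Let $k$ be a field of characteristic $\ne2$, and let $V=k^{2g}$. Then
$$\mathfrak j_k=\mathfrak{sp}(V)\oplus(V\otimes k^n)\oplus S^2k^n,\qquad [v\otimes a,v'\otimes a']=\langle v,v'\rangle\,aa',$$
and the last summand is central. The $\tau$-, $z$- and $w$-blocks of $\mathrm{Sym}_N$ lie in the three summands respectively. For a subspace $\Lambda\subset k^n$ put
$$I(\Lambda)=(V\otimes\Lambda)\oplus\Lambda\cdot k^n.$$
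Then $[\mathfrak j,I(\Lambda)]=I(\Lambda)$ and $[\mathfrak j,\mathfrak j]=\mathfrak j$.

**Lemma 1.** An ideal with nonzero image in $\mathfrak{sp}(V)$ equals $\mathfrak j_k$. An ideal containing $\sum v_i\otimes\lambda_i+c$, with $v_i$ linearly independent and $c$ central, contains $I(\operatorname{span}\lambda_i)$.

*Proof.* The module $V$ is absolutely irreducible. So in the second case, repeated brackets with $\mathfrak{sp}(V)$ produce $V\otimes\operatorname{span}\lambda_i$. Brackets with $V\otimes k^n$ produce the rest.

In the first case the ideal surjects onto the simple algebra $\mathfrak{sp}(V)$. Its brackets with $V\otimes k^n$ then span $V\otimes k^n$ modulo the centre, and the second case applies. ∎

Put $U=u(\mathrm{Sym}_N(\mathbb C))$.

**Lemma 2.** For $x,y\in J(\mathbb C)$, the set $\{q\in Q(\mathbb C): yq\in\Gamma xU\}$ is Zariski dense in $Q$. In particular, $\{\rho(\gamma,Z)^{-1}:\gamma\in\Gamma\}$ is Zariski dense in $Q$ for every $Z\in\mathbb D$.

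*Proof.* The group $\Gamma$ is Zariski dense in $J$, and $QU\cong Q\times U$ is Zariski open. So the $Q$-components of the elements of $y^{-1}\Gamma x\cap QU$ are dense. For the last statement take $x=1$ and $y=u(Z)$. ∎

**Proof of B(1).** The leaves in $\Omega$ are the components of the sets $xU\cap\Omega$. Projection to $J/Q$ identifies such a set with the intersection of $\mathbb D$ and the Zariski open set $xUQ/Q$. This intersection is connected. So the inverse image in $\Omega$ of a leaf is $\Gamma xU\cap\Omega$. The orbit maps $Q\to\widehat T$ are algebraic, so by Lemma 2 the Zariski closure of the leaf contains every $Q$-orbit. ∎

**Definition.** Let $M$ be a half-integral symmetric $n\times n$ matrix. A *quasi-Jacobi form of index $M$* is a holomorphic function $f(Z)=\varphi(\tau,z)e(\operatorname{tr}Mw)$ on $\mathbb D$ such that
$$f(\gamma Z)=\sum_i f_i(Z)\,r_i\big(\rho(\gamma,Z)^{-1}\big)\qquad(\gamma\in\Gamma), \tag{4}$$
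for finitely many holomorphic $f_i$ and $r_i\in\mathcal O(Q_{\mathbb C})$ independent of $\gamma$.

This is the usual requirement that the transformation law be polynomial in the automorphy factors. Jacobi forms of weight $m$ are the case $f(\gamma Z)=\det(\rho_{11})^mf(Z)$. For $g\ge2$ we impose no condition at infinity.

**Proof of B(2).** Injectivity follows from B(1), and the assertion about $v_\xi$ follows from (3). The ring $\mathcal O(\widehat T)$ is graded by the characters $M$ of $\mathbb S$, and $Q$ acts on it locally finitely. Since $\mathsf t(\gamma Z)=\mathsf t(Z)\rho(\gamma,Z)^{-1}$, homogeneous functions pull back to quasi-Jacobi forms.

Conversely, given (4), define $\tilde f(u(Z)q)=\sum f_i(Z)r_i(q)$. By Lemma 2, for fixed $Z$ this is the unique regular function of $q$ taking the value $f(\gamma Z)$ at each $\rho(\gamma,Z)^{-1}$. For $\gamma'\in\Gamma$, the function $q\mapsto\tilde f(\gamma'u(Z)q)$ has the same property, by the cocycle identity for $\rho$. So $\tilde f$ is $\Gamma$-invariant. The same uniqueness shows that it has character $M$ under $\mathbb S$.

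The $r_i$ lie in a finite-dimensional subspace of $\mathcal O(Q)$ stable under left translation. Hence $\tilde f$ is a holomorphic section of an algebraic vector bundle on $\mathcal A^n$. Add a level-3 structure and push forward to the Siegel variety. By properness we obtain a holomorphic section of a torsion-free coherent algebraic sheaf.

The Satake compactification is normal and projective, and its boundary has codimension $g\ge2$. The section therefore extends to a section of the reflexive hull of a coherent extension of this sheaf. It is algebraic by GAGA. ∎

**Proof of B(3).** Consider a fibre of $T\to\mathcal B_g$. Using $Q$, we may assume its symplectic-Hodge basis is that of §3. Let $c$ be the $g\times n$ matrix of periods of $\eta_1,\dots,\eta_g$ from $0$ to the $z_a$. The fibre is the space of pairs $(z,c)$ modulo
$$(z,c)\sim(z+\mu+\tau\nu,\ c+\nu),\qquad\mu,\nu\in\mathbb Z^{g\times n}.$$
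This is a universal vector extension, which is known to have only constant regular functions. Here is a proof.

A regular function is polynomial in $c$, say of degree $d$, with homogeneous parts $f_d,f_{d-1},\dots$. The part $f_d$ is periodic in $z$, hence independent of $z$. If $d\ge1$, then
$$f_{d-1}(z+\mu+\tau\nu,c)-f_{d-1}(z,c)=-\partial_\nu f_d(c).$$
So the $z$-derivatives of $f_{d-1}$ are periodic, and $f_{d-1}$ is affine in $z$. Being periodic in $\mu$, it is independent of $z$. Then $\partial_\nu f_d=0$ for all $\nu$, a contradiction.

Thus regular functions are constant on the fibres. The map $T\to\mathcal B_g$ has a section, with all $P_a=O$, so $\mathcal O(T)=\mathcal O(\mathcal B_g)$. Finally, the complement of $T^\circ_{g,1}$ in the smooth variety $T_{g,1}$ has codimension $g$. ∎

**Proof of B(4).** Let $n=1$ and $f=\vartheta^8e(4w)$. Put $\tilde f(u(Z)q)=\det(q_{11})^{-4}f(Z)$, where $q_{11}$ is the upper left block. By the theta transformation formula, $\tilde f$ has finitely many $\Gamma$-translates, given by the even characteristics. Their elementary symmetric functions are regular on $\widehat T$ by B(2). So $\tilde f$ and all its derivatives by the $v_x$ are algebraic over $\mathcal O(\widehat T)$.

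Let $E$ be the span of $\tilde f$ and these derivatives. Since $\tilde f$ is a $Q$-eigenvector, the Poincaré–Birkhoff–Witt theorem shows that derivatives by the $v_\xi$ suffice to span $E$.

We claim that the differentials of $E$ span the cotangent space at every $y\in\Omega$. Otherwise some nonzero right-invariant vector field $R$ satisfies $(RE)(y)=0$. Since $R$ commutes with the $v_x$, all derivatives of $R\tilde f$ vanish at $y$. Hence $R\tilde f=0$.

The right-invariant fields killing $\tilde f$ form a subspace of $\mathfrak j$ stable under a finite-index subgroup of $\Gamma$. By Zariski density this subspace is an ideal. By Lemma 1 it contains the one-dimensional centre. This contradicts $\partial_wf\ne0$, and proves the claim.

So $E$ generates a field of transcendence degree $\dim J=2g^2+3g+1$. The domain $\mathcal O(\widehat T)[E]$ is algebraic over $\mathcal O(\widehat T)$, so each of its nonzero ideals meets $\mathcal O(\widehat T)\setminus0$. By B(1), restriction to $u(\mathbb D)$ is therefore injective on it. Hence the differential field of $f$ has transcendence degree $\dim\widehat T$, which gives the last assertion of B(4).

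That field is $K_0(f)$, where $K_0$ is generated by the derivatives of positive order of $\log\vartheta$. Since $f$ depends on $w$, the field $K_0$ has transcendence degree $2g^2+3g$.

It remains to see that $\vartheta$ is transcendental over $K_0$. Fix a general $(\tau,z)$ and $0\ne\nu\in\mathbb Z^g$. At the points $(\tau,z+m\tau\nu)$, $m\in\mathbb Z$, the generators of $K_0$ are polynomials in $m$, while $|\vartheta|$ grows faster than any polynomial. This rules out an algebraic relation. ∎

## 6. Proof of Theorem C

Given $(A,P,\omega)$ with $P$ disjoint from $O$, there are locally Weierstrass coordinates with $P=(0,0)$ and $\omega=dx/(2y+a_1x+a_3)$. They are unique up to $y\mapsto y+sx$.

In the parameter $\zeta=-x/y$ we have $x\omega=(\zeta^{-2}+O(1))\,d\zeta$. On the cover $U_0=A-O$, $U_1=A-\{x=0\}$, the data
$$\sigma_0=x\omega,\qquad \sigma_1=x\omega-d(y/x),\qquad f_{01}=-y/x,\qquad c=0$$
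therefore define a class $\eta_y\in W$. Its image in $H^1(\mathcal O_A)$ is dual to $\omega$. Indeed, this can be checked over $\mathbb C$, where it is Legendre's relation.

Subtracting the coboundary of $(h_0,h_1)=(s,0)$ shows that $\eta_{y+sx}=\eta_y+s\eta_2$. So every frame is $\eta_1=\eta_y+r\omega$ for a unique pair $(y,r)$. By uniqueness the local coordinates glue. This gives the description of $T^\circ$.

The restriction of $\mathcal P$ to the diagonal is $\mathcal O(2O)\otimes(\operatorname{Lie}A)^{-2}$, as a rigidified bundle. Its section $1\otimes\omega^2$ is a generator where $P\neq O$, and defines $\phi$.

By B(1), it suffices to verify the table along $\mathsf t$. Let $\vartheta_1$ be the odd theta function and $\ell=D\log\vartheta_1$. The $\alpha_1$-period of $\eta_1$ vanishes, so $x+r=-D\ell$ on the curve. The period of $\eta_1$ from $O$ to $P$ is then
$$-\ell(z)+(\ell+y/x)(O)=-\ell(z)-a_1/2.$$
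Here we used $2y+a_1x+a_3=Dx$, and that $\ell+Dx/2x$ is odd and regular at $O$. This period vanishes too. Thus
$$a_1=-2\ell,\qquad r=-D\ell,\qquad a_3=Dr,\qquad \phi=\Big(\frac{\vartheta_1(z)}{D\vartheta_1(0)}\Big)^2e(w).$$
The last formula holds because $\phi$ has index one, a double zero at $O$, and leading term $(2\pi iz)^2e(w)$.

Put $b_2=a_1^2+4a_2$ and $b_4=a_1a_3+2a_4$. Comparing $(Dx)^2=4x^3+b_2x^2+2b_4x+a_3^2$ with the Weierstrass equation gives
$$Da_3=b_4,\qquad Db_4=b_2a_3,\qquad E_2=b_2-12r,\qquad E_4=b_2^2-24b_4.$$
Together with $DE_2=0$, these relations give the first column.

The heat equation $\delta\vartheta_1=\frac12D^2\vartheta_1$ gives $\delta a_1=a_3-a_1r$. The rest of the second column follows by substituting successively in
$$\delta r=\tfrac12D\delta a_1,\qquad \delta a_3=D\delta r,\qquad \delta b_4=D\delta a_3,$$
$$\delta b_2=12\,\delta r+\tfrac1{12}(E_2^2-E_4),\qquad \delta\log\phi=D\ell+\ell^2-\tfrac14E_2.\qquad∎$$

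## 7. Proof of Theorem D

Work on an affine scheme $S$ étale over $\widehat T_k$. Define a $p$-linear map
$$\mathrm{Fr}:H/F\to W,\qquad(f_{ij},c_{a,i})\mapsto(0,f_{ij}^p,c_{a,i}^p),$$
and define $\Phi$ by $(\mathrm{Fr}\,\eta_1,\dots,\mathrm{Fr}\,\eta_N)=\varepsilon\Phi$. Since $\mathrm{Fr}$ fixes the $\eta_{g+a}$,
$$b=\begin{pmatrix}b_0&0\\0&0\end{pmatrix},\qquad h=\begin{pmatrix}h_0&0\\ *&I_n\end{pmatrix},$$
where $h_0$ is the Hasse–Witt matrix of $A$.

At each geometric point, Frobenius $H^1(\mathcal O_A)\to H^1_{\rm dR}(A)$ is injective, being an edge map of the conjugate spectral sequence. So $\Phi$ has rank $N$ everywhere. By (2), the classes $\mathrm{Fr}\,\eta_l$ are horizontal. This gives $v_x\Phi=-x\Phi$.

The relative Cartier operator $\mathcal C$ kills exact forms. So the forms $\mathcal C\sigma_i$ of a cocycle glue to an invariant form on the Frobenius twist $G^{(p)}$. This defines a linear map $H\to F^{(p)}$. Let $\mathsf C$ be its $N\times2N$ matrix. Clearly $\mathsf C\Phi=0$. Restriction to the torus, where $\mathcal C$ fixes logarithmic forms, shows that $\mathsf C_{NN}=1$.

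**Lemma 3.** Let $v',v''$ be local lifts to $G$ of a vector field $v$ on $S$, and put $w=v''-v'$. For every closed relative 1-form $\sigma$,
$$\sum_{m+l=p-1}v'^m\,\iota_wL_{v''}^l\sigma-\sigma(v''^p-v'^p)=-\langle\mathcal C\sigma,w^{(p)}\rangle,$$
where the right side is pulled back by relative Frobenius.

*Proof.* Both sides are linear over $p$-th powers, and the right side is $\mathcal O_S$-linear. So is the left side. Indeed, apply Leibniz's rule to $s\sigma$, and let $\partial^aX^mY^l$ stand for $v^a(s)\,v'^m\iota_wL_{v''}^l\sigma$. The sum becomes
$$\sum_{m+l=p-1}(X+\partial)^m(Y+\partial)^l=(X-Y)^{p-1},$$
which does not involve $\partial$.

By Cartier's theorem it now suffices to treat exact and logarithmic forms. For $\sigma=df$ the sum telescopes to $v''^pf-v'^pf$, so both sides vanish.

For $\sigma=d\log f$, put $a'=v'f/f$ and $a''=v''f/f$. The sum telescopes to $v''^{p-1}a''-v'^{p-1}a'$. Jacobson's identity gives $v'^{p-1}a'=v'^pf/f-a'^p$, and likewise for $v''$. So the left side equals $-(wf/f)^p$, as required. ∎

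**Lemma 4.** The $p$-curvature $\nabla_v^p-\nabla_{v^p}$ has matrix $-\Phi\,\kappa(v)^{(p)}\,\mathsf C$.

*Proof.* Since $S$ is reduced, we may restrict to the dense open set where $P_0,\dots,P_n$ are disjoint. There we can choose the lifts $v_i$ tangent to all the $\tilde P_a$. The third component of (2) is then $v(c_{a,i})$. Use $v_i^p$ as the lifts of $v^p$.

Iterate (2), and use $L_{v_i}^p=L_{v_i^p}$. The $p$-curvature of $(\sigma_i,f_{ij},c_{a,i})$ has first and third components zero. Its second component is the left side of Lemma 3 for $v'=v_i$, $v''=v_j$ and $\sigma=\sigma_j$.

If $\mathcal C\sigma_j=\sum_l s_l\,\omega_l^{(p)}$ with $s_l\in\mathcal O_S$, this component is $-\sum_l s_l\,\omega_l(v_j-v_i)^p$. By (2), the pair $(\omega_l(v_j-v_i),0)$ represents $\nabla_v\omega_l$ in $H/F$. The class obtained is therefore $-\sum_l s_l\,\mathrm{Fr}(\nabla_v\omega_l)$. ∎

**Proof of D(1).** Since $\nabla_{v_x}^p\varepsilon=\varepsilon x^p$, Lemma 4 gives
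$$\Theta(v_x^p)=x^p+\Phi\,\bar x^{(p)}\,\mathsf C.$$
It remains to show that $\mathsf C=\Phi^*$. Elements $x\in\mathrm{Sym}_N\subset\mathfrak j$ have $x^2=0$. So at each point $(\Phi y)(y^t\mathsf C)\in\mathfrak{sp}_{2N}$ for all $y\in k^N$.

A product of a nonzero column $\binom{a}{a'}$ and a row lies in $\mathfrak{sp}_{2N}$ only if the row is proportional to $(a'^t,-a^t)$. Hence $y^t\mathsf C$ is proportional to $y^t\Phi^*$ for every $y$. Since $\Phi^*$ has rank $N$, the matrix $\mathsf C$ is a scalar multiple of $\Phi^*$. Both have $(N,N)$ entry $1$, so they are equal. ∎

**Proof of D(2) and D(3).** By D(1), with $\xi'=\xi^{(p)}$,
$$\Theta(v_\xi^p)=\begin{pmatrix}b\xi'h^t&-b\xi'b^t\\ h\xi'h^t&-h\xi'b^t\end{pmatrix}.$$
This lies in $\mathrm{Sym}_N$ for all $\xi$ exactly when $b=0$. In that case $h$ is invertible, so $A$ is ordinary.

A change of frame by $q=\begin{pmatrix}d^{-t}&s\\0&d\end{pmatrix}$ replaces $\Phi$ by $q^{-1}\Phi\,d^{(p)}$. Over the ordinary locus, the new $b$ vanishes exactly when $s=bh^{-1}d$. The relation $\Phi^*\Phi=\mathsf C\Phi=0$ says that $bh^{-1}=\operatorname{diag}(b_0h_0^{-1},0)$ is symmetric. So this choice of $s$ does define an element of $Q$.

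Consequently $\Sigma\to X^{\rm ord}$ is a torsor under
$$Q_0=\{q\in Q:s=0\}\cong\mathrm{GL}_g\ltimes\mathbb G_a^{gn}.$$
This proves D(2).

The connected group $Q_0$ acts on $h$ by $h\mapsto d^{-1}hd^{(p)}$. The locus $h=I$ in $\Sigma$ is locally a pullback of Lang's covering $d\mapsto d(d^{(p)})^{-1}$. It is therefore a $Q_0(\mathbb F_p)$-torsor over $X^{\rm ord}$. By Lang's theorem, the other level sets are its translates.

Finally, $v_\xi\Phi=-\xi\Phi$ reads $v_\xi b=0$ and $v_\xi h=-\xi b$. So the $v_\xi$ are tangent to these level sets. Their dimension is $\dim X=N(N+1)/2$, which is the rank of the foliation. ∎

## 8. Proof of Theorem E

We use two known results.

* **Kronecker.** If $c\in K$ satisfies $c^p\equiv c$ modulo almost every prime $\mathfrak p$, where $\mathfrak p\mid p$, then $c\in\mathbb Q$.
* **Bost** [Bo, Theorem 2.3]. A Lie subalgebra of the Lie algebra of an algebraic group over $K$ is algebraic if almost all its reductions are closed under the $p$-operation.

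We also use two kinds of morphisms. First, $\mathrm{GL}_n(\mathbb Z)$ acts algebraically on $\widehat T_K$ by recombining the marked points. It acts on the $t_{ab}$ through the biextension laws. It acts on frames because a $\mathbb G_a$-torsor on $A$ trivialized at $O$ is uniquely a group extension, so trivializations at points can be added. On period matrices the action is conjugation, and it induces the natural action on $k^n$ in the decomposition of $\mathfrak j$.

Second, forgetting the last $n-n'$ points gives a smooth surjection $\widehat T_{g,n}\to\widehat T_{g,n'}$. On period matrices it deletes the corresponding rows and columns. So it sends $v_x$ to $v_{x'}$, where $x'$ is the class of $x$ modulo $I(0\oplus k^{n-n'})$.

**Step 1: ideals inside $\mathfrak h$.** Reduce modulo a sufficiently large prime, and extend scalars to $k=\overline{\mathbb F}_p$. For $x\in\mathfrak h_k$, consider the $\mathfrak j_k$-valued function $\Psi=\Phi\,\bar x^{(p)}\Phi^*$. By D(1),
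$$v_y\Psi=-[y,\Psi]\qquad(y\in\mathfrak j_k).$$
So the values of $\Psi$ span an ideal $\mathfrak a_x$. This ideal contains $\bar x^{(p)}$, because there are points with $b=0$ and $h=I$.

By hypothesis and D(1), the function $x^p+\Psi$ takes values in $\mathfrak h_k$. Differentiating gives
$$[\mathfrak j_k,\mathfrak a_x]\subset\mathfrak h_k. \tag{5}$$

**Step 2: the $\tau$-blocks.** Suppose some $\bar x$ with $x\in\mathfrak h$ has nonzero $\tau$-block. By Lemma 1, $\mathfrak a_x=\mathfrak j_k$ for almost all primes. Then (5) gives $\mathfrak h=\mathfrak j_K$, and the only leaf is $\widehat T$.

**Step 3: the $z$-blocks.** Now suppose all the $\tau$-blocks vanish. Let $\Lambda\subset K^n$ be the span of the rows of the $z$-blocks of all $\bar x$ with $x\in\mathfrak h$. By Lemma 1 and (5),
$$I(\Lambda_k^{(p)})\subset\mathfrak h_k$$
for almost all primes. Taking $z$-blocks gives $\Lambda_k^{(p)}\subset\Lambda_k$, and equality follows by dimension.

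Apply Kronecker's theorem to the entries of the reduced echelon basis of $\Lambda$. It shows that $\Lambda$ is defined over $\mathbb Q$. Moreover $I(\Lambda)\subset\mathfrak h$, since this holds modulo almost all primes.

**Step 4: passing to the quotient.** Using $\mathrm{GL}_n(\mathbb Z)$, assume $\Lambda=0\oplus K^{n-n'}$. Our foliation is then the inverse image of the foliation of $\widehat T_{g,n'}$ defined by $\mathfrak h'=\mathfrak h/I(\Lambda)$. The latter is also closed under $p$-th powers for almost all primes, since $v_x^p$ projects to $v_{x'}^p$.

For $x'\in\mathfrak h'$, the $\tau$- and $z$-blocks of $\bar x'$ vanish. Hence $\mathfrak h'\subset\operatorname{Lie}(Q\times\mathbb S)_{g,n'}$. For such elements, $v_{x'}$ is a fundamental vector field of the action of $Q\times\mathbb S$. Therefore $v_{x'}^p=v_{x'^{[p]}}$, where $[p]$ is the $p$-operation of that group.

So almost all reductions of $\mathfrak h'$ are closed under the $p$-operation. By Bost's theorem, $\mathfrak h'$ is the Lie algebra of a connected algebraic subgroup. Its leaves are the orbits of this subgroup. The leaves of $\mathfrak h$ are the components of their inverse images, and these are algebraic. ∎
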